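\documentclass[11pt]{llncs}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\bs}{\setminus}
\newcommand{\tsr}{\leftrightarrow_{\mathrm{TS}}}
\newcommand{\tjr}{\leftrightarrow_{\mathrm{TJ}}}
\newcommand{\TS}{\mathrm{TS}}
\newcommand{\TJ}{\mathrm{TJ}}
\newcommand{\dist}{\mathrm{d}}

\def\PF{\noindent{\em Proof:} }
\def\QED{\mbox{}\hspace*{\fill}{$\Box$}\medskip}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}

\begin{document}

\title{\Large A Short Proof for Reconfiguring Independent Sets\\ in Claw-Free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\maketitle

\begin{abstract}
Bonsma, Kami\'nski and Wrochna proved that reachability between two independent sets of a claw-free graph is decidable in polynomial time, both when tokens slide along edges and when they jump. We give a short proof based on a different algorithm. It grows the set of vertices that can receive a token, and then checks whether the target lies inside this set. Its correctness rests on one edge count. The only outside ingredient is the classical algorithm for maximum independent sets in claw-free graphs.
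\end{abstract}

\section{Introduction}

\noindent{\bf Reconfiguration problems}. Fix a kind of local change that turns one solution of a combinatorial problem into another. The solutions and these changes form a {\em solution graph}, usually of exponential size. The {\em reachability problem} asks whether two given solutions lie in the same component of this graph. See~\cite{Heuvel13,Nishimura18} for surveys.
\medskip

\noindent{\bf Reconfiguration of independent sets}. Think of an independent set as a placement of tokens, no two of them adjacent. In {\em token jumping} (TJ), studied by Kami\'nski, Medvedev and Milani\v{c}~\cite{KMM12}, a step relocates one token so that the placement stays independent. In {\em token sliding} (TS), which goes back to Hearn and Demaine~\cite{HD05}, the token must in addition travel along an edge. For general graphs, reachability is {\sf PSPACE}-complete under either rule~\cite{HD05,Ito11,KMM12}.
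\medskip

\noindent{\bf Claw-free graphs}. A graph is {\em claw-free} if no vertex has three pairwise nonadjacent neighbors. Line graphs are the basic examples. Minty~\cite{Minty80} and Sbihi~\cite{Sbihi80} showed how to find a maximum independent set of a claw-free graph in polynomial time. On the reconfiguration side, Ito et al.~\cite{Ito11} treated matchings, that is, independent sets of line graphs. Bonsma, Kami\'nski and Wrochna~\cite{BKW14} then solved both reachability problems in polynomial time for all claw-free graphs.

Their proof studies the cycles in the symmetric difference of the two given sets, and treats maximum and nonmaximum sets separately. For maximum sets, each cycle has to be {\em resolved}, and this can happen externally or internally. External resolution is characterized by augmenting paths, and internal resolution by paths in an auxiliary digraph. These two characterizations are the longest parts of the proof. We know of no other proof of the theorem. The extension to token sliding in fork-free graphs by Bartier, Bousquet and M\"uhlenthaler~\cite{BBM24} invokes it to handle maximum sets.
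\medskip

\noindent{\bf Our results}. We reprove the theorem of~\cite{BKW14} in full (Theorem~\ref{thm:main}). For token jumping from a set $I$ to a set $J$, both of size $k$, the algorithm is the following.
\begin{quote}
Start with $R=I$. As long as some vertex $v\notin R$ has at most one neighbor in some independent set $Y\subseteq R$ of size $k$, add $v$ to $R$. Answer YES if and only if $J\subseteq R$ at the end.
\end{quote}
Clearly no token can leave the final set $R$. For the converse we start from $J$ and clear the added vertices of tokens, in the reverse order of their addition. A counting argument shows that each vertex takes at most $k$ jumps to clear. The proof needs no analysis of cycles or augmenting paths, and does not distinguish maximum from nonmaximum sets. It also yields a sequence of at most $k(n-k)$ jumps in an $n$-vertex graph, and a polynomial-time test for connectivity of the solution graph.

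Several ideas come from earlier work. The reduction of sliding to jumping in Section~\ref{sec:sliding} is due to~\cite{BKW14}, as is its method of moving a blocking token first; we give a shortened proof. The greedy jumps in Lemma~\ref{lem:vacate} are the usual way of processing the acyclic part of a symmetric difference~\cite{Ito11,KMM12,BKW14}. Vertices that can never hold a token are central in~\cite{BBM24}, where they are deleted by reduction rules. With hindsight, the criterion of~\cite{BKW14} also implies that $J$ is reachable as soon as each of its vertices can receive a token. What we add is the procedure above for computing these vertices, and the direct proof that it decides reachability.

\section{Preliminaries}
\label{sec:prelim}

Graphs are finite and simple, and $n$ is the number of vertices of $G$. We write $N(v)$ and $N[v]$ for the open and closed neighborhoods of $v$, $\dist(u,v)$ for distance, $G[S]$ for the subgraph induced by $S$, and $\alpha(G)$ for the maximum size of an independent set. Adding and removing one element are written $X+v$ and $X-v$. An {\em independent $k$-set} is an independent set with $k$ vertices.

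Let $X$ be independent, $u\in X$ and $v\notin X$. If $X-u+v$ is independent, then passing from $X$ to $X-u+v$ is a {\em jump from $u$ to $v$}. It is a {\em slide} if $u$ and $v$ are adjacent. We write $I\tjr J$ if some sequence of jumps leads from $I$ to $J$, and $I\tsr J$ if some sequence of slides does. Moves can be undone, so both are equivalence relations. The solution graphs $\TJ_k(G)$ and $\TS_k(G)$ have the independent $k$-sets as vertices, and the jumps and slides, respectively, as edges.

As in~\cite{BKW14}, a vertex is {\em free} with respect to an independent set $Y$ if it lies outside $Y$ and has at most one neighbor in $Y$. Every jump from $Y$ lands on a vertex that is free with respect to $Y$. In a claw-free graph, every vertex has at most two neighbors in $Y$.

We use one known result, and only to bound the running time.

\begin{thm}[\cite{Minty80,Sbihi80}]
\label{thm:mis}
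There is a polynomial-time algorithm that finds a maximum independent set in a given claw-free graph.
\end{thm}

\section{Replacing Jumps by Slides}
\label{sec:sliding}

We first show that in a connected claw-free graph, every jump can be carried out by slides.

\begin{lem}
\label{lem:slide}
Let $T$ be an independent set in a connected claw-free graph, and let $a,b\in T$ be distinct. Then $T-a$ can be turned into $T-b$ by at most $2\,\dist(a,b)-2$ slides.
\end{lem}

\PF
We use induction on $d=\dist(a,b)\ge 2$. Let $P=v_0,\ldots,v_d$ be a shortest path from $a$ to $b$. If no vertex of $T\bs\{a,b\}$ has a neighbor on $P$, then none lies on $P$ either. In that case we slide the token on $b$ along $P$ to $a$, using $d\le 2d-2$ slides.

Otherwise some $x\in T\bs\{a,b\}$ is adjacent to some $v_i$. As $T$ is independent, $N[x]$ contains neither $a$ nor $b$, so $0<i<d$. The vertices $v_{i-1}$ and $v_{i+1}$ are nonadjacent neighbors of $v_i$, so by claw-freeness one of them lies in $N[x]$. Thus $N[x]$ contains two consecutive vertices $v_j,v_{j+1}$ of $P$, and $1\le j\le d-2$. It follows that
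\[
\dist(a,x)\le j+1<d \qquad\mbox{and}\qquad \dist(x,b)\le d-j<d.
\]
By induction we can slide from $T-a$ to $T-x$, and from there to $T-b$. The total number of slides is at most $2j+(2(d-j)-2)=2d-2$.
\QED

\begin{corol}
\label{cor:equiv}
In a connected claw-free graph, the relations $\tsr$ and $\tjr$ coincide.
\end{corol}

\PF
Every slide is a jump. If a jump from $X$ to $X-u+v$ is not a slide, then $T=X+v$ is independent, and Lemma~\ref{lem:slide} turns $X=T-v$ into $X-u+v=T-u$ by slides.
\QED

\section{Reachable Vertices}
\label{sec:reachable}

We now turn to token jumping in a claw-free graph $G$, connected or not. The key observation is that a vertex which is free with respect to one independent $k$-set can be cleared starting from any other.

\begin{lem}
\label{lem:vacate}
Let $X$ and $Y$ be independent $k$-sets in a claw-free graph, and let $v\in X$ be free with respect to $Y$. Then at most $|X\bs Y|$ jumps turn $X$ into a subset of $(X\cup Y)-v$.
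\end{lem}

\PF
We use induction on $m=|X\bs Y|=|Y\bs X|$. Since $v\in X\bs Y$, we have $m\ge 1$. Each vertex of $X\bs Y$ has at most two neighbors in $Y$, and $v$ has at most one. So at most $2m-1$ edges join $X\bs Y$ to $Y\bs X$. Hence some $y\in Y\bs X$ has at most one neighbor in $X\bs Y$. Let $x$ be this neighbor if it exists, and let $x=v$ otherwise.

Since $y$ has no neighbor in $X\cap Y$, the set $X'=X-x+y$ is independent, so we may jump from $x$ to $y$. If $x=v$ we are done. Otherwise $v\in X'\subseteq X\cup Y$ and $|X'\bs Y|=m-1$, and we apply the induction hypothesis to $X'$ and $Y$.
\QED

Let $I$ be an independent $k$-set with $k\ge 1$, and put $R_0=I$. For $i=1,2,\ldots$, choose if possible
\begin{center}
an independent $k$-set $Y_i\subseteq R_{i-1}$ and a vertex $v_i\notin R_{i-1}$ that is free with respect to $Y_i$,
\end{center}
and put $R_i=R_{i-1}+v_i$. After $t\le n-k$ steps no further choice is possible. We call $R=R_t$ a {\em closure} of $I$.

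\begin{thm}
\label{thm:closure}
Let $I$ and $J$ be independent $k$-sets in a claw-free graph, with $k\ge 1$, and let $R$ be a closure of $I$. Then $I\tjr J$ if and only if $J\subseteq R$. In that case $k(n-k)$ jumps suffice.
\end{thm}

\PF
A jump from an independent $k$-set $Y\subseteq R$ lands on a vertex that is free with respect to $Y$. This vertex lies in $R$, since the construction has stopped. So every set reachable from $I$ is contained in $R$.

Conversely, we show by induction on $i$ that every independent $k$-set $X\subseteq R_i$ can be turned into $I$ by at most $ki$ jumps. If $i=0$ then $X=I$. Let $i\ge 1$. If $v_i\notin X$, then $X\subseteq R_{i-1}$ already. If $v_i\in X$, then by Lemma~\ref{lem:vacate} at most $k$ jumps turn $X$ into a subset of $(X\cup Y_i)-v_i\subseteq R_{i-1}$. In both cases the induction hypothesis finishes the argument. Taking $i=t$ and $X=J$ proves the theorem.
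\QED

In particular, each $Y_i$ is reachable from $I$, and one more jump puts a token on $v_i$. So $R$ consists of exactly the vertices that can ever hold a token, whatever choices are made.

\begin{propo}
\label{propo:compute}
In a claw-free graph, the closure of $I$ and the pairs $(Y_i,v_i)$ can be computed in polynomial time.
\end{propo}

\PF
Let $v\notin R_{i-1}$. A subset of $R_{i-1}$ contains at most one neighbor of $v$ if and only if it is contained in
\[
S_{u,v}=(R_{i-1}\bs N(v))+u
\]
for some $u\in R_{i-1}$. Each graph $G[S_{u,v}]$ is claw-free, so Theorem~\ref{thm:mis} gives a maximum independent set in it. If for some pair $u,v$ this set has at least $k$ vertices, we take $k$ of them as $Y_i$ and put $v_i=v$. If no pair succeeds, then $R_{i-1}$ is the closure. In total we apply Theorem~\ref{thm:mis} at most $n^3$ times.
\QED

\section{Summary of the Algorithm}
\label{sec:summary}

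The theorem of Bonsma, Kami\'nski and Wrochna now follows.

\begin{thm}
\label{thm:main}
Given a claw-free graph $G$ and independent sets $I$ and $J$ of $G$, both $I\tjr J$ and $I\tsr J$ are decidable in polynomial time.
\end{thm}

\PF
Consider jumping first. The answer is NO if $|I|\ne|J|$, and YES if both sets are empty. Otherwise we compute the closure $R$ of $I$ by Proposition~\ref{propo:compute} and test whether $J\subseteq R$. This is correct by Theorem~\ref{thm:closure}.

A slide stays within one component of $G$, and tokens in other components do not affect it. So $I\tsr J$ if and only if $I\cap V(H)\tsr J\cap V(H)$ holds in every component $H$. By Corollary~\ref{cor:equiv}, each of these conditions is decided by running the jumping algorithm on $H$.
\QED

\section{Discussion}
\label{sec:discussion}

All steps above are constructive. For a YES-instance with $k$ tokens they produce, in polynomial time, a sequence of at most $k(n-k)$ jumps or at most $2nk(n-k)$ slides, respectively. That polynomially many moves suffice was already noted in~\cite{BKW14}.

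The closure also decides whether the solution graph is connected, a problem mentioned in~\cite{BKW14} as a possible further application of their techniques.

\begin{corol}
Given a claw-free graph $G$ and an integer $k$ with $1\le k\le\alpha(G)$, connectivity of $\TJ_k(G)$ and of $\TS_k(G)$ is decidable in polynomial time.
\end{corol}

\PF
Find an independent $k$-set and its closure $R$. By Theorem~\ref{thm:closure}, $\TJ_k(G)$ is connected if and only if no vertex outside $R$ lies in an independent $k$-set. This means that $\alpha(G-N[v])<k-1$ for all $v\notin R$, which we test by Theorem~\ref{thm:mis}.

The answer for $\TS_k(G)$ is the same if $G$ is connected, by Corollary~\ref{cor:equiv}. It is also the same if $k=\alpha(G)$, since then every jump is a slide. In the remaining case there is an independent $(k+1)$-set $T$ with vertices $a$ and $b$ in different components of $G$. Slides preserve the number of tokens in each component, so they cannot turn $T-a$ into $T-b$, and $\TS_k(G)$ is disconnected.
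\QED

Finally, the proof in~\cite{BKW14} also relies on the work of Minty and Sbihi, and some such tool is unavoidable. To see this, we use a standard gadget (compare~\cite[Section~3.1]{BMNS22}). Let $S$ be an independent set in a claw-free graph, and add a disjoint $4$-cycle with color classes $A$ and $B$. If $S$ is maximum, then so is $S\cup A$. Every jump is then a slide, and the tokens on $A$ never move. If $S$ is not maximum, then $S\cup A\tjr S\cup B$ by~\cite[Section~4]{BKW14}. So any algorithm for token jumping in claw-free graphs also recognizes their maximum independent sets.

\begin{thebibliography}{10}

\bibitem{BBM24}
V.~Bartier, N.~Bousquet, and M.~M\"uhlenthaler.
Independent set reconfiguration in $H$-free graphs.
arXiv:2402.03063, 2024.

\bibitem{BKW14}
P.~Bonsma, M.~Kami\'nski, and M.~Wrochna.
Reconfiguring independent sets in claw-free graphs.
In {\em SWAT 2014}, LNCS 8503, pages 86--97. Springer, 2014. Full version: arXiv:1403.0359.

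\bibitem{BMNS22}
N.~Bousquet, A.~E. Mouawad, N.~Nishimura, and S.~Siebertz.
A survey on the parameterized complexity of the independent set and (connected) dominating set reconfiguration problems.
arXiv:2204.10526, 2022.

\bibitem{HD05}
R.~A. Hearn and E.~D. Demaine.
PSPACE-completeness of sliding-block puzzles and other problems through the nondeterministic constraint logic model of computation.
{\em Theoretical Computer Science}, 343:72--96, 2005.

\bibitem{Heuvel13}
J.~van~den Heuvel.
The complexity of change.
In {\em Surveys in Combinatorics 2013}, pages 127--160. Cambridge University Press, 2013.

\bibitem{Ito11}
T.~Ito, E.~D. Demaine, N.~J.~A. Harvey, C.~H. Papadimitriou, M.~Sideri, R.~Uehara, and Y.~Uno.
On the complexity of reconfiguration problems.
{\em Theoretical Computer Science}, 412:1054--1065, 2011.

\bibitem{KMM12}
M.~Kami\'nski, P.~Medvedev, and M.~Milani\v{c}.
Complexity of independent set reconfigurability problems.
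{\em Theoretical Computer Science}, 439:9--15, 2012.

\bibitem{Minty80}
G.~J. Minty.
On maximal independent sets of vertices in claw-free graphs.
{\em Journal of Combinatorial Theory, Series B}, 28:284--304, 1980.

\bibitem{Nishimura18}
N.~Nishimura.
Introduction to reconfiguration.
{\em Algorithms}, 11(4):52, 2018.

\bibitem{Sbihi80}
N.~Sbihi.
Algorithme de recherche d'un stable de cardinalit\'e maximum dans un graphe sans \'etoile.
{\em Discrete Mathematics}, 29:53--76, 1980.

\end{thebibliography}

\end{document}
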